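\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\set}{\mathrm{set}}

\begin{document}
\title{Tails and optimal bumps for product fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<q<\infty$ we characterize the two weight inequality for product
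fractional integrals, with arbitrary measures and any number of parameters, by
a Muckenhoupt condition with tails. We also replace the $\theta$-bumps of
Sawyer and Wang by optimal Orlicz bumps in the whole range
$1<p\leq q<\infty$. The bumps can be separated when $p<q$. When $p=q$ we show
that they cannot, and that in two or more parameters even testing over all
Borel sets fails to control the norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sawyer and Wheeden \cite{SaWh} gave two criteria for a one parameter
fractional integral to map a weighted $L^p$ space into a weighted $L^q$ space.
A Muckenhoupt condition with a $\theta$-bump is sufficient when $p\leq q$. A
Muckenhoupt condition with tails, going back to an idea of Gabidzashvili and
Kokilashvili, is necessary and sufficient when $p<q$. P\'erez \cite{Per}
weakened the $\theta$-bumps to Orlicz bumps. Cruz-Uribe and Moen \cite{CrMo}
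weakened these further for $p<q$, showed that they can then be placed on one
weight at a time, and conjectured that such a separation is possible for $p=q$
too.

We study these questions on $\R^N=\R^{n_1}\times\dots\times\R^{n_d}$ for the
product fractional integral
\[
I_\alpha\mu(x)\equiv\int_{\R^N}\prod_{i=1}^d|x_i-y_i|^{\alpha_i-n_i}\,d\mu(y),
\qquad 0<\alpha_i<n_i .
\]
A \emph{weight} is a locally finite positive Borel measure, and $|E|_\mu$ is
the $\mu$-measure of $E$. Given weights $\sigma,\omega$, let $\fN$ be the best
constant in
\begin{equation}\label{norm}
\|I_\alpha(f\sigma)\|_{L^q(\omega)}\leq\fN\,\|f\|_{L^p(\sigma)},\qquad f\geq0 .
\end{equation}
For $d\sigma=v^{-p'}dx$ and $d\omega=w^qdx$ this is the norm of $I_\alpha$ from
$L^p(v^p)$ to $L^q(w^q)$. A \emph{rectangle} is a product
$R=Q_1\times\dots\times Q_d$ of half open cubes $Q_i\subset\R^{n_i}$ with sides
parallel to the axes. With $\ell$ denoting side length, put
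\[
K_\alpha(R)\equiv\prod_{i=1}^d\ell(Q_i)^{\alpha_i-n_i},\qquad
|R|_{\mu,\theta}\equiv|R|^{\frac1{\theta'}}\Big(\int_Ru^\theta\Big)^{\frac1\theta}
\quad\text{for }d\mu=u\,dx .
\]
Building on work of Tanaka and Yabuta \cite{TaYa} for doubling weights, Sawyer
and Wang proved the following, giving details for $d=2$.

\begin{theorem}[Sawyer and Wang \cite{SaWa2}]\label{old}
Let $1<p<q<\infty$ and $\theta>1$. If $\sigma,\omega$ are absolutely continuous
and $\sup_RK_\alpha(R)|R|_{\sigma,\theta}^{1/p'}|R|_{\omega,\theta}^{1/q}<\infty$,
then $\fN<\infty$. For product reverse doubling weights no bump is needed.
\end{theorem}

They deduce the first assertion from a bilinear embedding in which $K_\alpha$
is replaced by arbitrary coefficients. Since then, Sun and Wang \cite{SuWa}
have treated $p=q$ under a $\theta$-bump hypothesis, and other side conditions
on the weights have been used in \cite{Tan} and \cite{WWW}.

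For general weights the natural candidate for a characterization is the
two-tailed characteristic of \cite{SaWa1}. Writing $c_Q$ for the center of
$Q$, set
\[
\widehat s_{Q_i}(x_i)\equiv\Big(1+\frac{|x_i-c_{Q_i}|}{\ell(Q_i)}\Big)^{\alpha_i-n_i},
\qquad \widehat s_R(x)\equiv\prod_{i=1}^d\widehat s_{Q_i}(x_i),
\]
\[
\widehat\A\equiv\sup_RK_\alpha(R)\,\|\widehat s_R\|_{L^q(\omega)}\,
\|\widehat s_R\|_{L^{p'}(\sigma)} .
\]
It is shown in \cite{SaWa1} that $\widehat\A\leq\fN$. The introduction of that
paper also asserts that the converse fails, but a footnote there reports that
the counterexample was in error. We prove the following.

\begin{enumerate}
\item If $p<q$, then $\fN\approx\widehat\A$ for \emph{all} pairs of weights
(Theorem \ref{tails}). This is our main result, and both assertions of Theorem
\ref{old} follow from it.

\item For all $p\leq q$, the $\theta$-bumps can be replaced by Orlicz bumps
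subject to a sharp summability condition (Theorem \ref{bumps}). For instance,
bumps $L\log^aL$ on $\sigma$ and $L\log^bL$ on $\omega$ suffice exactly when
$a>dp'/q$ and $b>dq/p'$. If $p<q$ the bumps can be separated. We also find the
exact logarithmic range for the embedding with arbitrary coefficients (Theorem
\ref{general}).

\item If $p=q$ and $d\geq2$, the norm is controlled neither by $\widehat\A$
nor by testing \eqref{norm} and its dual over all Borel sets (Theorem
\ref{notest}). Separation of the bumps fails at $p=q$ for every $d$ (Example
\ref{cantor}). For $d=1$ this disproves the two conjectures in
\cite[Section 3]{CrMo}.
\end{enumerate}

We do not obtain a characterization when $p=q$.

The proof of Theorem \ref{tails} rests on the bisection argument of Christ and
Kiselev \cite{ChKi}, in the inductive form due to Tao. Bulj and Kova\v{c}
\cite{BuKo} iterated that argument over several totally ordered parameters.
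Here we bisect the tree of dyadic cubes, and use that a dyadic fractional
kernel has rank one across every cut of this tree. For $p=q$ we dominate
$I_\alpha$ by a sparse form over rectangles, although the strong maximal
function has no such bound \cite{BCOR}.

\subsection{Preliminaries}

Test functions are nonnegative, $0\cdot\infty=0$, and implied constants do not
depend on the weights. We write $\langle u\rangle_R$ for the Lebesgue average
of $u$ over $R$, $\Z_+=\{0,1,2,\dots\}$, and $|\bk|=\sum_i|k_i|$ for
$\bk\in\Z^d$. By duality, $\fN$ is unchanged when $(\sigma,\omega,p,q)$ is
replaced by $(\omega,\sigma,q',p')$.

A \emph{dyadic grid} in $\R^n$ consists of a tiling by cubes of side $2^k$ for
each $k\in\Z$, any two cubes being nested or disjoint. A \emph{partial grid}
$\cR=\cD_1\times\dots\times\cD_d$ is the family of rectangles formed from one
grid in each factor. We use the standard $\frac13$-trick: there are $3^n$ grids
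in $\R^n$ such that every cube $Q$ is contained in a cube of side at most
$6\ell(Q)$ from one of them. Hence, with $\cR$ running over $3^N$ partial
grids,
\begin{equation}\label{third}
\prod_{i=1}^d|x_i-y_i|^{\alpha_i-n_i}\lesssim
\sum_{\cR}\sum_{R\in\cR}K_\alpha(R)\one_R(x)\one_R(y).
\end{equation}

A \emph{Young function} $\Phi$ is a convex increasing bijection of
$[0,\infty)$. For $d\mu=u\,dx$ define
\[
\|u\|_{\Phi,R}\equiv\inf\{\lambda>0:\langle\Phi(u/\lambda)\rangle_R\leq1\},
\qquad |R|_{\mu,\Phi}\equiv|R|\,\|u\|_{\Phi,R}.
\]
The choice $\Phi(t)=t^\theta$ gives $|R|_{\mu,\theta}$, and $\Phi(t)=t$ gives
$|R|_\mu$. To Young functions $\Phi,\Psi$ we attach the nonincreasing functions
\[
\varphi(t)\equiv\Phi^{-1}(t)/t,\qquad\psi(t)\equiv\Psi^{-1}(t)/t .
\]
For the logarithmic bump $\Phi_a(t)\equiv t\log^a(e+t)$, $a\geq0$, we have
$\varphi(2^k)\approx(1+k)^{-a}$ for $k\geq0$. If $P\subset R$ and
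$\lambda>\|u\|_{\Phi,R}$, Jensen's inequality gives
$\Phi(\langle u\rangle_P/\lambda)\leq|R|/|P|$. Thus
\begin{equation}\label{jensen}
|P|_\mu\leq\varphi\big(|R|/|P|\big)\,|R|_{\mu,\Phi},\qquad P\subset R .
\end{equation}

We come to the one parameter lemma that will be iterated. Let $(X,\omega)$ and
$(Y,\sigma)$ be $\sigma$-finite measure spaces. For a measurable kernel
$L\geq0$ on $X\times Y$ put
\[
\|L\|\equiv\sup\Big\{\iint L(x,y)g(x)f(y)\,d\sigma(y)\,d\omega(x):
\|f\|_{L^p(\sigma)}\leq1,\ \|g\|_{L^{q'}(\omega)}\leq1\Big\}.
\]
This norm is monotone in $L$, and it equals
$\|u\|_{L^q(\omega)}\|v\|_{L^{p'}(\sigma)}$ when $L(x,y)=u(x)v(y)$. Let $\cD$ be
a dyadic grid in $\R^n$, and let $\pi:X\to\cD$ and $\pi':Y\to\cD$ be measurable
maps. For $Q\in\cD$ put $X_Q=\{x:\pi(x)\subset Q\}$ and
$Y_Q=\{y:\pi'(y)\subset Q\}$. The three sets
\[
(X\setminus X_Q)\times Y_Q,\qquad X_Q\times(Y\setminus Y_Q),\qquad
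\{\pi=Q\}\times\{\pi'=Q\}
\]
are called the \emph{blocks} of $Q$.

\begin{lemma}\label{split}
Let $1<p<q<\infty$ and $\gamma=\frac1p-\frac1q$. For every kernel $L\geq0$,
\[
\|L\|\leq\frac{C_n}{\gamma}\,\sup_Z\|L\one_Z\|,
\]
where $Z$ runs over the blocks of all cubes in $\cD$, and $C_n$ depends only on
$n$.
\end{lemma}

\begin{proof}
Let $B$ be the supremum, which we may assume finite, and fix $f,g$ of norm at
most one. For finite $E,F\subset\cD$ define
\[
\Lambda(E,F)=\int_{\{\pi\in E\}}\int_{\{\pi'\in F\}}L(x,y)g(x)f(y)\,d\sigma\,d\omega,
\qquad
\nu(E)=\int_{\{\pi'\in E\}}f^pd\sigma+\int_{\{\pi\in E\}}g^{q'}d\omega,
\]
and let $E_Q=\{J\in E:J\subset Q\}$. Since $\frac1p+\frac1{q'}=1+\gamma$, each
of the numbers
\begin{equation}\label{three}
\Lambda(E\setminus E_Q,E_Q),\qquad\Lambda(E_Q,E\setminus E_Q),\qquad
\Lambda(E\cap\{Q\},E\cap\{Q\})
\end{equation}
is at most $B\nu(E)^{1+\gamma}$. We prove by induction on the cardinality of
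$E$ that
\begin{equation}\label{induct}
\Lambda(E,E)\leq D\,\nu(E)^{1+\gamma},\qquad
D=\frac{(2^{n+1}+3)B}{1-2^{-\gamma}} .
\end{equation}
This is clear if $\nu(E)=0$, so let $\nu(E)>0$. Call $Q\in\cD$ \emph{heavy} if
$\nu(E_Q)>\frac12\nu(E)$.

Suppose there is a heavy cube. Every heavy cube contains a member of the finite
set $E$, so we can choose a heavy $Q$ of least side length. Partition $E$ into
the pieces $E\cap\{Q\}$, $E\setminus E_Q$, and $E_{Q'}$ for the $2^n$ children
$Q'$ of $Q$. If there is no heavy cube, choose at most $2^n$ cubes $Q'\in\cD$ of
the same large size which together contain all members of $E$, and partition
$E$ into the pieces $E_{Q'}$.

In both cases every piece $F$ other than $E\cap\{Q\}$ has
$\nu(F)\leq\frac12\nu(E)$. It is therefore a proper subset of $E$, and
\eqref{induct} applies to it. Moreover, if two members of $E$ lie in different
pieces, then one of the at most $2^n+1$ cubes $Q,Q'$ contains exactly one of
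them. So the interactions between different pieces, together with that of
$E\cap\{Q\}$ with itself, are bounded by a sum of at most $2^{n+1}+3$ terms of
the form \eqref{three}. Therefore
\begin{align*}
\Lambda(E,E)&\leq(2^{n+1}+3)B\,\nu(E)^{1+\gamma}+D\sum_F\nu(F)^{1+\gamma}\\
&\leq\big((2^{n+1}+3)B+2^{-\gamma}D\big)\nu(E)^{1+\gamma}=D\,\nu(E)^{1+\gamma}.
\end{align*}
Finally let $E$ increase to $\cD$, and use $\nu(E)\leq2$ and
$1-2^{-\gamma}\geq\gamma/2$.
\end{proof}

Nothing is assumed about $L$ in the lemma, so it can be applied again to
$L\one_Z$ with another grid and other maps. Given grids $\cD_i$ in $\R^{n_i}$
and maps $\pi_i,\pi_i'$ into $\cD_i$ for $1\leq i\leq d$, we obtain
\begin{equation}\label{iterate}
\|L\|\leq C\gamma^{-d}\sup_{Z_1,\dots,Z_d}\|L\one_{Z_1}\cdots\one_{Z_d}\|,
\end{equation}
where $Z_i$ runs over the blocks defined by $\cD_i,\pi_i,\pi_i'$.

\section{The $d$-parameter theory}

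We first prove the characterization, and then turn to bump conditions for
$I_\alpha$ and for general bilinear embeddings.

\subsection{The two-tailed condition for product fractional integrals}

It turns out that one tail in each variable is enough, provided we allow all
ways of distributing the tails between the two weights. For
$S\subset\{1,\dots,d\}$ define
\[
\widehat s_R^{\,S}(x)\equiv\prod_{i\in S}\widehat s_{Q_i}(x_i)\prod_{i\notin S}\one_{Q_i}(x_i),
\qquad
\A^S\equiv\sup_RK_\alpha(R)\,\|\widehat s_R^{\,S}\|_{L^q(\omega)}\,
\|\widehat s_R^{\,S^c}\|_{L^{p'}(\sigma)} .
\]

\begin{theorem}\label{tails}
Let $1<p<q<\infty$, and let $\sigma,\omega$ be arbitrary weights on $\R^N$. Then
\[
c\max_S\A^S\leq\widehat\A\leq\fN\leq C\Big(\frac1p-\frac1q\Big)^{-d}\max_S\A^S,
\]
where $c,C>0$ depend only on $n_1,\dots,n_d$. In particular, $\fN<\infty$ if and
only if $\widehat\A<\infty$.
\end{theorem}

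\begin{proof}
The first inequality holds because $\one_Q\lesssim\widehat s_Q$. The second is
from \cite{SaWa1}: since
\[
|x_i-y_i|\leq\ell(Q_i)\Big(1+\frac{|x_i-c_{Q_i}|}{\ell(Q_i)}\Big)
\Big(1+\frac{|y_i-c_{Q_i}|}{\ell(Q_i)}\Big),
\]
the kernel of $I_\alpha$ is at least $K_\alpha(R)\widehat s_R(x)\widehat s_R(y)$.

For the third, fix grids $\cD_1,\dots,\cD_d$ and an integer $M$. Put
$k_i(x_i,y_i)=\ell(J)^{\alpha_i-n_i}$, where $J$ is the smallest cube of $\cD_i$
that has side at least $2^{-M}$ and contains both $x_i$ and $y_i$. Put
$k_i(x_i,y_i)=0$ if there is no such cube. The kernel $L=\prod_ik_i$ increases
with $M$. By the $\frac13$-trick, the kernel of $I_\alpha$ is at most a constant
times the sum of $\lim_{M\to\infty}L$ over $3^N$ choices of grids. This includes
the points with $x_i=y_i$ for some $i$, where both are infinite. By monotone
convergence it suffices to bound $\|L\|$ uniformly in $M$ and the grids.

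We apply \eqref{iterate} with $X=Y=\R^N$, taking $\pi_i(x)=\pi_i'(x)$ to be the
cube of $\cD_i$ of side $2^{-M}$ that contains $x_i$. Let $Z_i$ be a nonempty
block of a cube $Q_i\in\cD_i$. Then $\ell(Q_i)\geq2^{-M}$ and
$X_{Q_i}=Y_{Q_i}=\{x:x_i\in Q_i\}$.

On a block of the first kind, $x_i\notin Q_i$ and $y_i\in Q_i$. A cube
$J\in\cD_i$ containing both points then contains $Q_i$, so
$\ell(Q_i)+|x_i-c_{Q_i}|\leq(1+\sqrt{n_i})\ell(J)$. Hence
\[
k_i\one_{Z_i}\lesssim\ell(Q_i)^{\alpha_i-n_i}\,\widehat s_{Q_i}(x_i)\,\one_{Q_i}(y_i).
\]
The same estimate holds on a block of the third kind, where $x_i,y_i\in Q_i$ and
$k_i=\ell(Q_i)^{\alpha_i-n_i}$. On a block of the second kind it holds with
$x_i$ and $y_i$ interchanged. Let $R=Q_1\times\dots\times Q_d$, and let $S$ be
the set of $i$ for which $Z_i$ is of the first or third kind. Multiplying the
$d$ estimates gives
\[
L\one_{Z_1}\cdots\one_{Z_d}\lesssim
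K_\alpha(R)\,\widehat s_R^{\,S}(x)\,\widehat s_R^{\,S^c}(y).
\]
The kernel on the right has rank one, and its norm is at most $\A^S$.
\end{proof}

\subsection{Optimal bump conditions}

For absolutely continuous weights and Young functions $\Phi,\Psi$ let
\[
\A_{\Phi,\Psi}\equiv\sup_RK_\alpha(R)\,|R|_{\sigma,\Phi}^{\frac1{p'}}\,
|R|_{\omega,\Psi}^{\frac1q}.
\]
A subscript $1$ in place of $\Phi$ or $\Psi$ means that the corresponding weight
has no bump. By \eqref{jensen},
$\A_{\Phi,1}+\A_{1,\Psi}\lesssim\A_{\Phi,\Psi}$. Our condition on the bumps is
\begin{equation}\label{series}
\sum_{k=1}^\infty k^{d-1}\varphi(2^k)^{\frac q{p'}}<\infty
\qquad\text{and}\qquad
\sum_{k=1}^\infty k^{d-1}\psi(2^k)^{\frac{p'}q}<\infty .
\end{equation}
It holds for all $\theta$-bumps. It holds for $(\Phi,\Psi)=(\Phi_a,\Phi_b)$
exactly when $a>dp'/q$ and $b>dq/p'$. Call $\Phi$ \emph{slow} if for every
$\eta>0$ there is $C_\eta$ with $\varphi(t)\leq C_\eta s^\eta\varphi(st)$ for all
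$s,t\geq1$. Bumps built from logarithms and iterated logarithms are slow.

\begin{theorem}\label{bumps}
Let $1<p\leq q<\infty$, and let $\Phi,\Psi$ be Young functions.
\begin{enumerate}
\item If \eqref{series} holds, then $\fN\lesssim\A_{\Phi,\Psi}$.
\item If \eqref{series} holds and $p<q$, then
$\fN\lesssim\A_{\Phi,1}+\A_{1,\Psi}$.
\item If $\Phi,\Psi$ are slow and \eqref{series} fails, then there are weights
with $\A_{\Phi,\Psi}<\infty$ and $\fN=\infty$.
\end{enumerate}
\end{theorem}

We prove (2), which contains the case $p<q$ of (1), and then the case $p=q$ of
(1). Part (3) is Example \ref{sharp} in the appendix.

\subsubsection{Separated bumps and reverse doubling}

For $\bk\in\Z_+^d$ let $2^{\bk}R$ be the rectangle obtained by dilating each
$Q_i$ about its center by the factor $2^{k_i}$. By \eqref{jensen}, part (2) of
Theorem \ref{bumps} follows from the next proposition with
$\xi_k=\varphi(2^k)^{1/p'}$, $\zeta_k=\psi(2^k)^{1/q}$ and
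$A=\A_{\Phi,1}+\A_{1,\Psi}$.

\begin{proposition}\label{decay}
Let $1<p<q<\infty$. Let $(\xi_k)_{k\geq0}$ and $(\zeta_k)_{k\geq0}$ be positive
nonincreasing sequences with $\sum_k(1+k)^{d-1}(\xi_k^q+\zeta_k^{p'})<\infty$.
Suppose that for all rectangles $P$ and all $\bk\in\Z_+^d$,
\[
K_\alpha(2^{\bk}P)\,|P|_\sigma^{\frac1{p'}}|2^{\bk}P|_\omega^{\frac1q}\leq A\xi_{|\bk|},
\qquad
K_\alpha(2^{\bk}P)\,|2^{\bk}P|_\sigma^{\frac1{p'}}|P|_\omega^{\frac1q}\leq A\zeta_{|\bk|}.
\]
Then $\fN\lesssim A$, with a constant that also depends on the two sequences.
\end{proposition}

\begin{proof}
By homogeneity take $A=1$. In view of Theorem \ref{tails} it suffices to bound
each $\A^S$. Fix $R$ and $S$, and let $s$ be the cardinality of $S$. Let $\bi$
and $\bj$ run over the elements of $\Z_+^d$ supported in $S$ and in $S^c$
respectively, and set
\[
u_{\bi}=K_\alpha(2^{\bi}R)\,|2^{\bi}R|_\omega^{\frac1q},\qquad
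v_{\bj}=\frac{K_\alpha(2^{\bj}R)}{K_\alpha(R)}\,|2^{\bj}R|_\sigma^{\frac1{p'}} .
\]
Decomposing each tail into dyadic annuli gives
\[
K_\alpha(R)\,\|\widehat s_R^{\,S}\|_{L^q(\omega)}\|\widehat s_R^{\,S^c}\|_{L^{p'}(\sigma)}
\lesssim\|u\|_{\ell^q}\|v\|_{\ell^{p'}} .
\]
The first hypothesis with $P=2^{\bj}R$, and the second with $P=2^{\bi}R$, give
\[
u_{\bi}v_{\bj}=K_\alpha(2^{\bi+\bj}R)\,|2^{\bj}R|_\sigma^{\frac1{p'}}|2^{\bi}R|_\omega^{\frac1q}
\leq\min\{\xi_{|\bi|},\zeta_{|\bj|}\}.
\]
We may assume that $U=\sup u_{\bi}$ and $V=\sup v_{\bj}$ are positive. Then
$\lambda=UV\leq\xi_0$ and $Vu_{\bi}\leq\min\{\lambda,\xi_{|\bi|}\}$. We claim that
\[
V\|u\|_{\ell^q}\lesssim\lambda^{1-\frac sd}.
\]
For $s=0$ this is trivial, and for $s=d$ it follows from the summability of
$(1+k)^{d-1}\xi_k^q$. Let $0<s<d$. Summability and monotonicity give
$\xi_k^q\lesssim(1+k)^{-d}$. Splitting the following sum at
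$1+k=\lambda^{-q/d}$, we get
\[
V^q\|u\|_{\ell^q}^q\lesssim\sum_{k\geq0}(1+k)^{s-1}\min\{\lambda^q,(1+k)^{-d}\}
\lesssim\lambda^{q(1-\frac sd)},
\]
which proves the claim. In the same way $U\|v\|_{\ell^{p'}}\lesssim\lambda^{s/d}$.
The product of the two estimates is
$\lambda\|u\|_{\ell^q}\|v\|_{\ell^{p'}}\lesssim\lambda$.
\end{proof}

The proposition also shows at once that the exponential decay in the reverse
doubling hypothesis of Theorem \ref{old} can be relaxed to polynomial decay.

\begin{corollary}
Let $1<p<q<\infty$, $a>dp'/q$ and $b>dq/p'$. Suppose that
$|R|_\sigma\leq C(1+|\bk|)^{-a}|2^{\bk}R|_\sigma$ and
$|R|_\omega\leq C(1+|\bk|)^{-b}|2^{\bk}R|_\omega$ for all $R$ and all
$\bk\in\Z_+^d$. Then $\fN<\infty$ if and only if
$\sup_RK_\alpha(R)|R|_\sigma^{1/p'}|R|_\omega^{1/q}<\infty$.
\end{corollary}

\subsubsection{The diagonal case}

\begin{proof}[Proof of Theorem \ref{bumps}(1) for $p=q$]
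Assume $\A_{\Phi,\Psi}<\infty$, and use the letters $\sigma,\omega$ also for the
densities. Let $f,g$ be bounded with compact support. By \eqref{third} it is
enough to estimate $\sum_{R\in\cR}K_\alpha(R)|R|_{f\sigma}|R|_{g\omega}$ for one
partial grid $\cR$. Proposition \ref{sparse} below lets us replace $\cR$ by a
family $\cS$ satisfying \eqref{packing}, on which all terms are positive. For
$R\in\cS$ the norms $\|\sigma\|_{\Phi,R}$ and $\|\omega\|_{\Psi,R}$ are then
positive and finite. Put
\[
F_R=\frac{\langle f\sigma\rangle_R}{\|\sigma\|_{\Phi,R}^{1/p'}},\qquad
G_R=\frac{\langle g\omega\rangle_R}{\|\omega\|_{\Psi,R}^{1/p}},\qquad
F^*=\sup_{R\in\cS}F_R\one_R,\qquad G^*=\sup_{R\in\cS}G_R\one_R .
\]
Applying \eqref{packing} to $\{R\in\cS:F_RG_R>t\}$ and integrating in $t$, we
find
\[
\sum_{R\in\cS}K_\alpha(R)|R|_{f\sigma}|R|_{g\omega}
\leq\A_{\Phi,\Psi}\sum_{R\in\cS}|R|F_RG_R
\lesssim\A_{\Phi,\Psi}\int_{\R^N}F^*G^*\,dx .
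\]
Lemma \ref{orlicz} below gives $\|F^*\|_{L^p}\lesssim\|f\|_{L^p(\sigma)}$ and,
with $(\Psi,p')$ in place of $(\Phi,p)$,
$\|G^*\|_{L^{p'}}\lesssim\|g\|_{L^{p'}(\omega)}$. H\"older's inequality
completes the proof.
\end{proof}

In one parameter the following reduction goes back to \cite{SaWh} and
\cite{Per}, and uses the nesting of dyadic cubes. For rectangles we use an
almost orthogonality argument instead.

\begin{proposition}\label{sparse}
Let $\mu,\nu$ be finite positive measures and let $\cR$ be a partial grid. There
is a family $\cS\subset\{R\in\cR:|R|_\mu|R|_\nu>0\}$ such that
\begin{equation}\label{dom}
\sum_{R\in\cR}K_\alpha(R)|R|_\mu|R|_\nu\leq C\sum_{R\in\cS}K_\alpha(R)|R|_\mu|R|_\nu
\end{equation}
and
\begin{equation}\label{packing}
\sum_{R\in\cS'}|R|\leq C\Big|\bigcup_{R\in\cS'}R\Big|
\qquad\text{for every }\cS'\subset\cS .
\end{equation}
The constant $C$ depends only on the $n_i$ and $\alpha_i$.
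\end{proposition}

\begin{proof}
Let $\varepsilon=\frac13\min_i\alpha_i/n_i$, and put
\[
m(R)=\big(|R|_\mu|R|_\nu\big)^{\frac12},\qquad h(R)=m(R)|R|^{\varepsilon-1}.
\]
Let $\cS$ consist of those $R\in\cR$ with $h(R)>0$ and $h(R)\geq h(P)$ for all
$P\in\cR$ containing $R$.

Let $m(R)>0$. Since $m$ is bounded, $h$ attains its maximum over the rectangles
of $\cR$ containing $R$ at some $P$, and this $P$ lies in $\cS$. With
$t=|R|/|P|$ we have $m(R)\leq t^{1-\varepsilon}m(P)$ and
$K_\alpha(R)\leq t^{3\varepsilon-1}K_\alpha(P)$. Hence
\[
K_\alpha(R)m(R)^2\leq t^{1+\varepsilon}K_\alpha(P)m(P)^2 .
\]
Since
$\sum_{R\subset P}(|R|/|P|)^{1+\varepsilon}\leq\sum_{\bk\in\Z_+^d}2^{-\varepsilon|\bk|}$,
this proves \eqref{dom}.

Say that $R$ has \emph{shape} $\bk\in\Z^d$ if $\ell(Q_i)=2^{k_i}$ for all $i$.
To prove \eqref{packing} we may take $\cS'$ finite. Let $E_{\bk}$ be the union of
the rectangles of shape $\bk$ in $\cS'$. Suppose $P\in\cR$ has shape
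$\bfm\geq\bk$ (coordinatewise) and meets $E_{\bk}$, so that $m(P)>0$. Every
$R\in\cS$ of shape $\bk$ inside $P$ satisfies $m(R)\geq t^{1-\varepsilon}m(P)$,
where again $t=|R|/|P|$. These rectangles are disjoint, so
$\sum_Rm(R)\leq m(P)$ by the Cauchy--Schwarz inequality. There are thus at most
$t^{\varepsilon-1}$ of them, and
\begin{equation}\label{thin}
|E_{\bk}\cap P|\leq t^\varepsilon|P|\leq2^{-\varepsilon|\bfm-\bk|}|P| .
\end{equation}

Given two shapes $\bk,\bl$, let $\bfm$ be their coordinatewise maximum. Then
$|\bfm-\bk|+|\bfm-\bl|=|\bk-\bl|$. If $R,R'\subset P$ have shapes $\bk,\bl$ and
$P$ has shape $\bfm$, then in each factor one of $R,R'$ has the same cube as $P$.
Hence $|R\cap R'|=|R||R'|/|P|$. Summing over $P$ of shape $\bfm$ and using
\eqref{thin}, we obtain
\begin{align*}
|E_{\bk}\cap E_{\bl}|=\sum_P\frac{|E_{\bk}\cap P|\,|E_{\bl}\cap P|}{|P|}
&\leq2^{-\frac\varepsilon2|\bk-\bl|}\sum_P|E_{\bk}\cap P|^{\frac12}|E_{\bl}\cap P|^{\frac12}\\
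&\leq2^{-\frac\varepsilon2|\bk-\bl|}\big(|E_{\bk}|+|E_{\bl}|\big).
\end{align*}
So $W=\sum_{R\in\cS'}\one_R=\sum_{\bk}\one_{E_{\bk}}$ satisfies
$\int W^2\leq C\int W$. Combined with $(\int W)^2\leq|\{W>0\}|\int W^2$, this
gives \eqref{packing}.
\end{proof}

The remaining lemma is a form of the theorem of Liu and Luque \cite{LiLu} on
strong Orlicz maximal functions. We include the short proof. It uses the
Jessen--Marcinkiewicz--Zygmund inequality (\cite{JMZ}; see \cite{Fav} for
products of general maximal operators): if $H\geq0$ and
$\mathcal MH=\sup_{R\in\cR}\langle H\rangle_R\one_R$, then
\begin{equation}\label{jmz}
|\{\mathcal MH>1\}|\lesssim\int_{\R^N}H\log^{d-1}(e+H)\,dx .
\end{equation}

\begin{lemma}\label{orlicz}
If $\sum_{k\geq1}k^{d-1}\varphi(2^k)^{p/p'}<\infty$, then
$\|F^*\|_{L^p}\lesssim\|f\|_{L^p(\sigma)}$.
\end{lemma}

\begin{proof}
Define an increasing bijection $\Theta$ of $[0,\infty)$ by
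\[
\Theta^{-1}(t)=t\,\Phi^{-1}(t)^{-\frac1{p'}}=t^{\frac1p}\varphi(t)^{-\frac1{p'}},
\qquad t>0 .
\]
Taking $t=\max\{\Theta(y),\Phi(z)\}$ shows that $yz^{1/p'}\leq\Theta(y)+\Phi(z)$.
Let $h=f\sigma^{1/p}$ and $\lambda>0$. Use this inequality with $y=h/\lambda$ and
$z=\sigma/\|\sigma\|_{\Phi,R}$, and average over $R$. This gives
\[
F_R/\lambda\leq2+\langle H_\lambda\rangle_R,\qquad
H_\lambda=\Theta(h/\lambda)\one_{\{\Theta(h/\lambda)>1\}} .
\]
By \eqref{jmz},
\[
|\{F^*>3\lambda\}|\leq|\{\mathcal MH_\lambda>1\}|
\lesssim\sum_{k\geq0}2^k(1+k)^{d-1}\big|\{h>\lambda\Theta^{-1}(2^k)\}\big| .
\]
Integrate against $\lambda^{p-1}d\lambda$, and note that
$2^k\Theta^{-1}(2^k)^{-p}=\varphi(2^k)^{p/p'}$ and
$\|h\|_{L^p}=\|f\|_{L^p(\sigma)}$.
\end{proof}

\subsection{Bilinear embeddings with arbitrary coefficients}

The embedding theorem of \cite{SaWa2} allows any coefficients $K(R)\geq0$ and
uses $\theta$-bumps. It too holds with logarithmic bumps, but one more
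restriction on the exponents appears.

\begin{theorem}\label{general}
Let $1<p<q<\infty$ and $a,b\geq0$. The inequality
\[
\sum_{R\in\cR}K(R)\int_Rf\,d\sigma\int_Rg\,d\omega\lesssim
\Big(\sup_{R\in\cR}K(R)|R|_{\sigma,\Phi_a}^{\frac1{p'}}|R|_{\omega,\Phi_b}^{\frac1q}\Big)
\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)}
\]
holds for all partial grids $\cR$, all $K:\cR\to[0,\infty)$ and all absolutely
continuous weights if and only if
\begin{equation}\label{range}
\frac a{p'}>\frac dq,\qquad\frac bq>\frac d{p'},\qquad\frac a{p'}+\frac bq>d .
\end{equation}
\end{theorem}

\begin{proof}
The first two conditions are necessary by \eqref{third} and Theorem
\ref{bumps}(3). For the third, let $U=[0,1)^N$, $d\sigma=d\omega=\one_Udx$ and
$f=g=1$. In the standard partial grid put $K(R)=\log^{-a/p'-b/q}(e+|R|)$ if
$R\supset U$, and $K(R)=0$ otherwise. The right side is finite, while the left
side is comparable to $\sum_{\bk\in\Z_+^d}(1+|\bk|)^{-a/p'-b/q}$.

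Conversely, \eqref{range} lets us choose $r\in(p,q)$ with
$1-\frac b{dq}<\frac1r<\frac a{dp'}$, that is, with $ar/p'>d$ and $br'/q>d$.
Discard the vanishing terms on the left. Following \cite{TaYa} and
\cite{SaWa2}, we use H\"older's inequality to bound the sum by the supremum
times
\[
\Big\{\sum_R|R|_{\sigma,\Phi_a}^{-\frac r{p'}}\Big(\int_Rf\,d\sigma\Big)^r\Big\}^{\frac1r}
\Big\{\sum_R|R|_{\omega,\Phi_b}^{-\frac{r'}q}\Big(\int_Rg\,d\omega\Big)^{r'}\Big\}^{\frac1{r'}} .
\]
For each $P\in\cR$, \eqref{jensen} gives
\[
\sum_{R\supset P}\Big(\frac{|P|_\sigma}{|R|_{\sigma,\Phi_a}}\Big)^{\frac r{p'}}
\lesssim\sum_{\bk\in\Z_+^d}(1+|\bk|)^{-\frac{ar}{p'}}<\infty .
\]
By the next proposition, the first factor is $\lesssim\|f\|_{L^p(\sigma)}$. The
second is handled in the same way, with the exponents $q'<r'$.
\end{proof}

\begin{proposition}\label{carleson}
Let $1<p<r<\infty$, let $\sigma$ be any weight, and let $c_R\geq0$ for
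$R\in\cR$. The best constant in
\[
\Big\{\sum_{R\in\cR}c_R\Big(\int_Rf\,d\sigma\Big)^r\Big\}^{\frac1r}\leq C\|f\|_{L^p(\sigma)}
\]
is comparable to
$\sup_{P\in\cR}|P|_\sigma^{1/p'}\big(\sum_{R\supset P}c_R\big)^{1/r}$.
\end{proposition}

\begin{proof}
For the lower bound take $f=\one_P$. For the upper bound we may restrict the sum
to a finite set $X\subset\cR$. Give $R\in X$ the mass $c_R$, and let $Y=\R^N$.
The best constant is then the norm of $L(R,y)=\prod_i\one_{Q_i}(y_i)$ with
$q=r$, where $R=Q_1\times\dots\times Q_d$. Choose $2^{-M}$ smaller than all side
lengths occurring in $X$. Apply \eqref{iterate} with $\pi_i(R)=Q_i$, and with
$\pi_i'(y)$ the cube of $\cD_i$ of side $2^{-M}$ that contains $y_i$.

Consider the blocks of a cube $J_i\in\cD_i$. The third is empty, and $L$
vanishes on the second. On the first, $y_i\in J_i$ and $Q_i\not\subset J_i$, so
$y_i\in Q_i$ forces $Q_i\supset J_i$. With $P=J_1\times\dots\times J_d$ we
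conclude that
$L\one_{Z_1}\cdots\one_{Z_d}\leq\one_{\{R\supset P\}}\one_P(y)$. This rank one
kernel has norm at most $|P|_\sigma^{1/p'}(\sum_{R\supset P}c_R)^{1/r}$.
\end{proof}

For $p=r=2$ the situation is different. Testing on single rectangles suffices
when the coefficients have product form \cite{PaPs}, but not in general
\cite{Car}, \cite{MPV}.

\begin{corollary}
Let $1<p<q<\infty$ and $M_\alpha\mu=\sup_RK_\alpha(R)|R|_\mu\one_R$. For arbitrary
weights, the norm of $f\mapsto M_\alpha(f\sigma)$ from $L^p(\sigma)$ to
$L^q(\omega)$ is comparable to $\A^{\{1,\dots,d\}}$.
\end{corollary}

\begin{proof}
The lower bound follows from
$M_\alpha(\one_P\sigma)\gtrsim K_\alpha(P)|P|_\sigma\widehat s_P$. For the upper
bound, the $\frac13$-trick and monotone convergence reduce the supremum to
finitely many rectangles of one partial grid. It then equals
$\sum_RK_\alpha(R)|R|_{f\sigma}\one_{E_R}$ for some disjoint sets $E_R\subset R$.
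Apply Proposition \ref{carleson} with $r=q$ and $c_R=K_\alpha(R)^q|E_R|_\omega$.
If $R\supset P$, then $K_\alpha(R)\lesssim K_\alpha(P)\widehat s_P$ on $R$, and
so $\sum_{R\supset P}c_R\lesssim K_\alpha(P)^q\int\widehat s_P^{\,q}\,d\omega$.
\end{proof}

\subsection{Concluding remarks}

The power of $\gamma=\frac1p-\frac1q$ in Theorem \ref{tails} is optimal as $q$
decreases to a fixed $p$. Recall that for $0<s_i<n_i$ there is a self-similar
Cantor probability measure $\mu_i$ on $[0,1]^{n_i}$ with
\begin{equation}\label{regular}
|B(x,t)|_{\mu_i}\approx t^{s_i},\qquad x\in\operatorname{supp}\mu_i,\quad0<t\leq1,
\end{equation}
uniformly for $s_i$ in compact subsets of $(0,n_i)$. For small $\gamma$ take
$s_i=(n_i-\alpha_i)/(1-\gamma)$ and $\sigma=\omega=\mu_1\times\dots\times\mu_d$.
Since $q(n_i-\alpha_i)=s_i(1+q/p')$ and $p'(n_i-\alpha_i)=s_i(1+p'/q)$, both
$\int\widehat s_Q^{\,q}d\mu_i$ and $\int\widehat s_Q^{\,p'}d\mu_i$ are
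$\lesssim\ell(Q)^{s_i}$. Hence $\widehat\A\lesssim1$ uniformly in $\gamma$,
whereas
\[
\fN\geq\int I_\alpha\sigma\,d\omega\gtrsim\prod_{i=1}^d\int_0^1t^{\gamma s_i}\frac{dt}t
\approx\gamma^{-d}.
\]

When $p=q$, sufficiently large logarithmic bumps can still be separated. The
standard equivalence
$|R|_{\mu,\Phi_a}\approx\int_Ru\log^a(e+u/\langle u\rangle_R)$ and H\"older's
inequality give
\[
\A_{\Phi_{a/p},\Phi_{b/p'}}\lesssim\A_{\Phi_a,1}^{1/p}\,\A_{1,\Phi_b}^{1/p'} .
\]
By Theorem \ref{bumps}(1), separated bumps therefore suffice when $a>dp'$ and
$b>dp$. Example \ref{cantor} shows that they do not when $a<dp'$ and $b<dp$.

\section{Appendix}

Here we collect the counterexamples. The first proves Theorem \ref{bumps}(3).

\begin{example}\label{sharp}
Let $1<p\leq q<\infty$, let $\Phi,\Psi$ be slow, and suppose \eqref{series}
fails. Then there are weights with $\A_{\Phi,\Psi}<\infty$ and $\fN=\infty$.
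\end{example}

\begin{proof}
By duality we may assume that the first series diverges. Let $U=[0,1)^N$ and
$d\sigma=\one_Udx$. For $\bk\in\Z^d$ with all $k_i\geq1$ let
$E_{\bk}=\prod_i[2^{k_i},2^{k_i+1})^{n_i}$. Let $\omega$ vanish off these
rectangles and have constant density on each of them, with
\[
|E_{\bk}|_\omega=K_\alpha(E_{\bk})^{-q}\,\varphi(|E_{\bk}|)^{\frac q{p'}} .
\]
We have $I_\alpha\sigma\gtrsim K_\alpha(E_{\bk})$ on $E_{\bk}$. As $\varphi$ is
nonincreasing,
$\int(I_\alpha\sigma)^qd\omega\gtrsim\sum_{\bk}\varphi(2^{N|\bk|})^{q/p'}=\infty$.
Thus $\fN=\infty$.

Let $R$ be a rectangle charged by both weights. All its sides exceed $1$, say
$2^{m_i-1}\leq\ell(Q_i)<2^{m_i}$ with $m_i\geq1$, and it meets only those
$E_{\bk}$ with $\bk\leq\bfm$. We have $K_\alpha(R)\approx K_\alpha(E_{\bfm})$ and
\[
|R|_{\sigma,\Phi}\leq|R|/\Phi^{-1}(|R|)\leq1/\varphi(|E_{\bfm}|).
\]
Since $\Psi$ is slow, $\Psi(t)\lesssim1+t^\theta$ for each $\theta>1$, and so
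$|R|_{\omega,\Psi}\lesssim|R|_{\omega,\theta}$. Put
$\beta=\min_i(1-\alpha_i/n_i)$, and choose $\theta>1$ and $\eta>0$ with
$\frac1{\theta'}+\frac{\eta q}{p'}<q\beta$. Since $\Phi$ is slow,
\[
|R|_{\omega,\theta}\leq\sum_{\bk\leq\bfm}\Big(\frac{|E_{\bfm}|}{|E_{\bk}|}\Big)^{\frac1{\theta'}}|E_{\bk}|_\omega
\lesssim|E_{\bfm}|_\omega\sum_{\bk\leq\bfm}
\Big(\frac{|E_{\bfm}|}{|E_{\bk}|}\Big)^{\frac1{\theta'}+\frac{\eta q}{p'}-q\beta}
\lesssim|E_{\bfm}|_\omega .
\]
Together these estimates give
$K_\alpha(R)|R|_{\sigma,\Phi}^{1/p'}|R|_{\omega,\Psi}^{1/q}\lesssim1$.
\end{proof}

From now on $p=q$. Cantor measures of critical dimension are a classical
obstruction to the condition without bumps. After smoothing they also defeat
separated bumps.

\begin{example}\label{cantor}
Let $d\geq1$, $0\leq a<dp'$ and $0\leq b<dp$. There is an absolutely continuous
weight $\sigma=\omega$ with $\A_{\Phi_a,1}+\A_{1,\Phi_b}<\infty$ for which
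$f\mapsto I_\alpha(f\sigma)$ is not even bounded from $L^p(\sigma)$ to
$L^{p,\infty}(\omega)$.
\end{example}

The choice $a=d(p'-1)+\delta$, $b=d(p-1)+\delta$ with $0<\delta<d$ is allowed
here and satisfies \eqref{series}. For $d=1$ these are the logarithmic bumps in
the weak and strong type conjectures of \cite[Section 3]{CrMo}.

\begin{proof}
Take $\mu_i$ as in \eqref{regular} with $s_i=n_i-\alpha_i$. For an integer
$M\geq3$, convolve each $\mu_i$ with the normalized indicator of $B(0,2^{-M})$,
and let $d\mu^M=u\,dx$ be the product of the resulting measures. The lower bound
in \eqref{regular} persists on the new supports for $2^{2-M}\leq t\leq1$. Hence
\begin{equation}\label{potential}
I_\alpha\mu^M\gtrsim M^d\qquad\text{on }\operatorname{supp}\mu^M .
\end{equation}
Write $\ell_i=\ell(Q_i)$. We have $u\leq B\equiv C2^{NM}$ and
$\langle u\rangle_R\leq A\equiv C|R|^{-1}\prod_i\min\{\ell_i,1\}^{s_i}$. Directly
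from the definition, $\|u\|_{\Phi_c,R}\leq A\log^c(e+B/A)$ for every $c\geq0$.
Since $B/A\lesssim2^{NM}\prod_i\max\{\ell_i,1\}^{n_i}$, it follows that
\begin{equation}\label{cantorbump}
K_\alpha(R)\,|R|_{\mu^M,\Phi_c}\lesssim M^c\prod_{i=1}^d\max\{\ell_i,1\}^{-s_i/2}.
\end{equation}

Let $\kappa=\max\{a/p',b/p\}<d$. Let $\sigma=\omega$ be the sum over $M\geq3$ of
the translates of $M^{-\kappa}\mu^M$ by $10^M(1,\dots,1)$. For rectangles meeting
just one of the supports, \eqref{cantorbump} with $c\in\{0,a,b\}$ bounds both
separated characteristics. If $R$ meets several supports, and $M$ is the largest
index among them, then every $\ell_i\gtrsim10^M$. Summing \eqref{cantorbump} over
at most $M$ indices then gives $K_\alpha(R)|R|_{\sigma,\Phi_c}\lesssim1$ for
$c\in\{0,a,b\}$. So $\A_{\Phi_a,1}+\A_{1,\Phi_b}<\infty$.

On the other hand, if $E$ is the $M$th support, then \eqref{potential} gives
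$I_\alpha(\one_E\sigma)\gtrsim M^{d-\kappa}$ on $E$. This rules out the weak type
inequality.
\end{proof}

Finally we consider testing conditions. For $d=1$, Sawyer \cite{Saw} showed that
it is enough to test \eqref{norm} and its dual on indicators of cubes. Let
$\fT_{\set}$ be the best constant in \eqref{norm} over indicators of all Borel
sets. Let $\fT_\otimes$ be the best constant over all functions of the form
$f_1(y_1)\cdots f_d(y_d)$. Let $\fT_{\set}^*$ and $\fT_\otimes^*$ be the same
constants for the dual inequality. Testing on $\widehat s_R^{\,p'-1}$, truncated
to large rectangles, shows that $\widehat\A\leq\fT_\otimes$.

\begin{theorem}\label{notest}
Let $1<p=q<\infty$ and $\varepsilon>0$. Each of the following inequalities holds
for some pair of finitely supported weights with $0<\fN<\infty$:
\begin{enumerate}
\item $\fT_\otimes+\fT_{\set}^*\leq\varepsilon\fN$, if $d\geq2$;
\item $\fT_{\set}+\fT_{\set}^*\leq\varepsilon\fN$, if $d\geq2$;
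\item $\fT_\otimes+\fT_\otimes^*+\fT_{\set}+\fT_{\set}^*\leq\varepsilon\fN$, if
$d\geq4$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: Realizing a dyadic embedding.} For the moment let
$d\in\{1,2\}$. Let $\cQ$ be a nonempty family of products of $d$ dyadic
subintervals of $[0,1)$, all of length at least $2^{-M}$. For $f$ constant on the
dyadic cells $T\subset[0,1)^d$ of side $2^{-M}$, consider the inequality
\[
\sum_{R\in\cQ}|R|\langle f\rangle_R^p\leq C^p\|f\|_{L^p}^p .
\]
Let $C_{\cQ}$ be its best constant, and $C_{\cQ}^\otimes$ its best constant over
product functions. We construct weights, depending on $\tau\in(0,1)$, such that
\begin{equation}\label{limits}
\fN\to C_{\cQ},\qquad\fT_\otimes\to C_{\cQ}^\otimes,\qquad\fT_{\set}^*\to1
\qquad\text{as }\tau\to0 .
\end{equation}

For a dyadic interval $J$ of length $2^{-j}$ with left endpoint
$\sum_{l=1}^jw_l2^{-l}$, $w_l\in\{0,1\}$, and for small $\rho>0$, set
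\[
y(J)=\sum_{l=1}^jw_l\rho^{2l},\qquad x(J)=y(J)+\rho^{2j+1}.
\]
Let $|J'|=2^{-M}\leq|J|$. If $J'\subset J$, then
$|x(J)-y(J')|=\rho^{2j+1}(1+O(\rho))$. Otherwise
$|x(J)-y(J')|\geq\frac12\rho^{2j}$ for small $\rho$.

Place these points on a coordinate axis of $\R^{n_i}$ using $\rho=\rho_i$, where
$\rho_1^{n_1-\alpha_1}=\tau$ and $\rho_2^{n_2-\alpha_2}=\tau^{M+1}$. Taking
products gives points $x_R,y_T\in\R^N$, which are distinct for small $\tau$. If
$R$ has sides $2^{-j_i}$, put
$\lambda_R=\prod_i\rho_i^{(2j_i+1)(n_i-\alpha_i)}$. Rectangles of different shapes
give different powers of $\tau$. The kernel of $I_\alpha$ at $(x_R,y_T)$ equals
$\lambda_R^{-1}(\one_{\{T\subset R\}}+o(1))$. Define
\[
\sigma=\sum_T|T|\,\delta_{y_T},\qquad
\omega=\sum_{R\in\cQ}|R|^{1-p}\lambda_R^p\,\delta_{x_R}.
\]
Then
\[
\|I_\alpha(f\sigma)\|_{L^p(\omega)}^p=\sum_{R\in\cQ}|R|^{1-p}
\Big(\sum_T\big(\one_{\{T\subset R\}}+o(1)\big)|T|f(y_T)\Big)^p .
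\]
The sums are finite, so the first two limits in \eqref{limits} follow.

For the third, let $E=\{x_R:R\in\mathcal F\}$, where
$\emptyset\neq\mathcal F\subset\cQ$. Let $\mathcal F_0$ consist of the
$R\in\mathcal F$ for which $\lambda_R$ takes its largest value $\lambda$. These
rectangles have the same shape, so they are disjoint. With
$W=\sum_{R\in\mathcal F_0}|R|^{1-p}$ we have $|E|_\omega=\lambda^p(W+o(1))$ and
\[
I_\alpha(\one_E\omega)(y_T)=\lambda^{p-1}
\Big(\sum_{R\in\mathcal F_0}|R|^{1-p}\one_{\{T\subset R\}}+o(1)\Big).
\]
Since $(p-1)p'=p$, this gives
$\|I_\alpha(\one_E\omega)\|_{L^{p'}(\sigma)}^{p'}=\lambda^p(W+o(1))$. There are
only finitely many $\mathcal F$, so $\fT_{\set}^*\to1$.

\textbf{Step 2: Two examples.} For $d=1$ let $\cQ$ consist of all dyadic
subintervals of $[0,1)$ of length at least $2^{-M}$. Taking $f=1$ gives
$C_{\cQ}^p\geq M+1$. So $\fT_{\set}^*/\fN$ can be made arbitrarily small in one
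parameter.

For $d=2$ we use Carleson's example \cite{Car}; see also \cite{Tao}. For every
$\eta>0$ it provides a finite family $\cQ$ of dyadic rectangles in $[0,1)^2$ with
\[
\sum_{R\in\cQ}|R|=1,\qquad\Big|\bigcup_{R\in\cQ}R\Big|<\eta,\qquad
\sum_{R\in\cQ:\,R\subset P}|R|\leq C_0|P|\quad\text{for all dyadic rectangles }P,
\]
where $C_0$ is absolute. The indicator of the union shows that
$C_{\cQ}^p\geq1/\eta$. On the other hand, the one parameter dyadic Carleson
embedding theorem in the second variable gives, for every dyadic interval $I_0$,
\[
\sum_{I\times J\in\cQ:\,I\subset I_0}|I\times J|\,\langle f_2\rangle_J^p
\leq C_0(p')^p\|f_2\|_{L^p}^p\,|I_0| .
\]
The same theorem in the first variable then yields
$C_{\cQ}^\otimes\leq C_0^{1/p}(p')^2$. So $(\fT_\otimes+\fT_{\set}^*)/\fN$ can be
made arbitrarily small in two parameters.

Carrying out either construction with $p'$ in place of $p$, and interchanging
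the weights, gives a dual example in which starred and unstarred constants are
exchanged.

\textbf{Step 3: Products.} Suppose $\sigma=\sigma'\times\sigma''$ and
$\omega=\omega'\times\omega''$ for a splitting of the factors into two groups.
Since $p=q$, Fubini's theorem gives $\fN=\fN'\fN''$. Sections of indicators are
indicators, and sections of product functions are product functions. Hence each
of the four testing constants satisfies $\fT\leq\fT'\fN''$ and
$\fT\leq\fN'\fT''$. In other words,
\[
\frac{\fT}{\fN}\leq\min\Big\{\frac{\fT'}{\fN'},\frac{\fT''}{\fN''}\Big\}.
\]
For (1) use the two parameter example. For (2) use the product of the one
parameter example and its dual. For (3) use the product of the two parameter
example and its dual. In each remaining factor, let the two weights be unit
masses at distinct points.
\end{proof}

\end{document}
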